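\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Exit times for degenerate semimartingales under nonlinear expectation: a sharp integral test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Let $Y$ be a quasi-continuous semimartingale under a weakly compact family of probability measures. Liu proved that the truncated exit time of $Y$ from an open set with the exterior ball condition is quasi-continuous if the quadratic variation of $Y$ is uniformly non-degenerate and dominates the drift. We allow the quadratic variation to degenerate like $\sigma\sigma^T(Y)$, for an arbitrary Lipschitz matrix $\sigma$, and the drift to grow like an arbitrary concave function. Quasi-continuity then follows from an integral test of Kolmogorov--Petrovsky type in the control distance of $\sigma$. For convex sets and for $C^{1,1}$ domains, the test is also necessary for quasi-continuity to hold throughout this class of processes. In particular, for smooth $\sigma$, Liu's theorem remains true with $\sigma\sigma^T(Y)$ in place of the identity matrix if and only if the columns of $\sigma$ and their first Lie brackets span the space at every point.

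\textbf{Key words:} Nonlinear expectation, $G$-expectation, Degenerate semimartingales, Exit times, Quasi-continuity, Integral test.

\textbf{AMS 2020 subject classifications:} 60G40, 60G44, 60G65, 60H10

\section{Introduction}

Consider a weakly compact family $\cP$ of probability measures on the space of continuous paths, and a continuous $\R^d$-valued process $Y$ which has a semimartingale decomposition $Y=M^P+A^P$ under every $P\in\cP$. For $D\subset\R^d$ put
\[
\tau_D:=\inf\{t\ge0:Y_t\notin D\}.
\]
We ask how degenerate $Y$ may be if the exit time $\tau_Q$ from an open set $Q$ is to be quasi-continuous. By Denis, Hu and Peng \cite{DHP}, this is the property which places $\tau_Q\wedge t$ in the function spaces of nonlinear expectation theory.

Song \cite{Song} treated one-dimensional $G$-martingales, and Liu, Peng and Wang \cite{LPW} treated non-degenerate equations driven by $G$-Brownian motion. The general result is due to Liu \cite[Theorem 3.3]{Liu}. He shows that $\tau_Q=\tau_{\oQ}$ quasi-surely, and that $\tau_Q\wedge t$ is quasi-continuous, when $Y$ is quasi-continuous, $Q$ satisfies the exterior ball condition, and just after $\tau_Q$
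\begin{equation}\label{H}
d\langle M^P\rangle\ge\lambda\tr[d\langle M^P\rangle]\,I,\qquad
\tr[d\langle M^P\rangle]>0,\qquad
\tr[d\langle M^P\rangle]\ge\eps|dA^P|.
\end{equation}
This is his condition $(H)$. It requires noise in every direction, and the counterexamples in \cite[Section 5]{Liu} show that this requirement cannot simply be deleted.

Under a single measure, immediate exit is the classical problem of regular boundary points. It was studied for degenerate diffusions by Stroock and Varadhan \cite{SV1}, and it is decided for the heat equation by the test of Kolmogorov and Petrovsky \cite{Pet}. Hansen and Hueber \cite{HH} found that smooth domains are regular for sub-Laplacians on nilpotent groups of step two, but need not be in higher step. More recent criteria concern particular classes of hypoelliptic diffusions \cite{CFH,RR}, or assume noise in the normal direction \cite{Gui}. For nonlinear operators, Lee and Lee \cite{LL} give Wiener-type conditions under uniform ellipticity.

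Our purpose is to find the exact extent to which \eqref{H} can be relaxed. Suppose that, in a suitable clock, $d\langle M^P\rangle_t$ is comparable to $\sigma\sigma^T(Y_t)dt$ and the drift accumulated during a time $t$ after $\tau_Q$ is $O(\psi(t))$. Here $\sigma$ is any Lipschitz matrix, with no rank or bracket assumption, and $\psi$ is concave. Condition \eqref{H} falls under $\sigma=I$, $\psi(t)=t$. For $x\in\partial Q$, let $R(s)$ be the control distance of $\sigma$ from $x$ to the points lying at depth $s$ outside $Q$. The test is
\[
\int_0^1\exp\Big(-K\,\frac{R(K\psi(t))^2}{t}\Big)\frac{dt}{t}=\infty
\qquad\text{for every }K\ge1 .
\]
Theorem \ref{main} says that Liu's conclusion holds if every boundary point passes the test. If $Q$ is convex or $C^{1,1}$ and one point fails it, then quasi-continuity fails for some $\cP$ and $Y$ in the class.

Two consequences are explicit. When $\sigma=I$, the drift may be $o(\sqrt{t\log\log(1/t)})$ instead of $O(t)$, and $o$ cannot be replaced by $O$. When $\sigma\in C^{1,\alpha}$ and $\psi(t)=t$, the conclusion holds for all sets with the exterior ball condition exactly when the columns of $\sigma$ and their first brackets span $\R^d$. For this second statement the lower bound by $\sigma\sigma^T$ is enough (Theorem \ref{bracket}).

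The proof in \cite{Liu} uses a barrier of Lions and Menaldi \cite{LM}, which is unavailable when the noise is tangent to the boundary. We use two matching estimates instead. The first shows that, with probability at least $e^{-CN}$, the process reaches in time $t$ a prescribed point at control distance $\sqrt{Nt}$, up to an error $O(\psi(t))$ and a displacement in a favourable direction. The second shows that, with probability at least $1-e^{-N}$, a driftless diffusion stays within $O(t)$ of a control ball of radius $C\sqrt{Nt}$. The underlying devices, a Girsanov transformation and a polygonal approximation, come from the support theorem \cite{SV2}; see \cite{BCP} for tube estimates under a bracket condition. What makes the test exact is that our errors are uniform in $N$. The passage from $\tau_Q=\tau_{\oQ}$ to quasi-continuity is taken from \cite{Liu}.

Section 2 fixes the notation. Section 3 states and proves the test. Section 4 deals with one-sided bounds and smooth coefficients. Section 5 gives examples, and shows that the geometric hypotheses in the two halves of the main theorem cannot be dropped.

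\section{Nonlinear expectation and the control distance}

Let $\Omega=C([0,\infty);\R^k)$, with the topology of locally uniform convergence and the filtration of the canonical process. The letter $\cP$ always denotes a weakly compact family of probability measures on $\Omega$, and
\[
\hat{\mathbb E}[\xi]=\sup_{P\in\cP}E_P[\xi],\qquad c(A)=\sup_{P\in\cP}P(A).
\]
A property holds quasi-surely (q.s.) if it holds $P$-a.s.\ for all $P\in\cP$. A random variable is \emph{quasi-continuous} if there are open sets $O$ of arbitrarily small capacity such that its restriction to $O^c$ is continuous. For a process one asks for continuity on $O^c\times[0,\infty)$.

The conclusion of \cite[Theorem 3.3]{Liu} is the following property.
\begin{description}
\item[$(C)$] For every $\delta>0$ there is an open $O\subset\Omega$ with $c(O)\le\delta$ such that, on $O^c$, $\tau_Q$ is lower semi-continuous, $\tau_{\oQ}$ is upper semi-continuous and $\tau_Q=\tau_{\oQ}$.
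\end{description}

\begin{proposition}\label{known}
{\rm(i)} {\rm(\cite[Proposition 3.14 and Corollary 3.7]{Liu})} If $Q$ is open, $Y$ is quasi-continuous and $\tau_Q=\tau_{\oQ}$ q.s., then $(C)$ holds. Property $(C)$ implies that $\tau_Q\wedge t$ and $\tau_{\oQ}\wedge t$ are quasi-continuous for all $t$.

{\rm(ii)} {\rm(\cite{DHP})} A bounded quasi-continuous random variable $\xi$ is a limit of bounded continuous functions in the norm $\hat{\mathbb E}[|\cdot|]$. Hence $P\mapsto E_P[\xi]$ is weakly continuous on $\cP$.
\end{proposition}

Throughout, $\sigma:\R^d\to\R^{d\times m}$ is bounded and Lipschitz, $L\ge1$ bounds both $|\sigma|$ and its Lipschitz constant, and $a:=\sigma\sigma^T$. Matrices carry the Hilbert--Schmidt norm. A \emph{curve with control $u$} is a solution of $\dot\gamma=\sigma(\gamma)u$, where $u$ is bounded, measurable and $\R^m$-valued. The \emph{control distance} is
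\[
\rho(x,y):=\inf\{r:\ \gamma_0=x,\ \gamma_1=y\text{ for some curve with control }|u|\le r\},
\]
with $\inf\emptyset=\infty$. It satisfies the triangle inequality, and $|x-y|\le L\rho(x,y)$.

We also fix a continuous, increasing, concave function $\psi$ on $[0,\infty)$ with $\psi(0)=0$. Constant factors will not matter, so we assume $\psi(1)\ge1$. Then $\psi(t)\ge t$ on $[0,1]$, $\psi$ is subadditive, and $\psi(Kt)\le K\psi(t)$ for $K\ge1$.

\section{Exit times for degenerate nonlinear semimartingales}

Let $Q\subset\R^d$ be open and let $Y$ be a continuous $\cP$-semimartingale. Under $P\in\cP$ we write $Y=M^P+A^P$, with $M^P$ a continuous local martingale and $A^P$ of finite variation, and we use the usual augmentation of the filtration.

\subsection{An integral test for quasi-continuity}

\begin{definition}
Let $x\in\partial Q$. A function $f$ on an open ball centred at $x$ is an \emph{exterior function} at $x$ if $f(x)=0$, $f\le0$ on $Q$, and $f+\Lambda|\cdot|^2$ is convex for some $\Lambda\geq 0$. It is a \emph{defining function} at $x$ if moreover $Q=\{f<0\}$ near $x$ and, for some $\nu\in\R^d$,
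\begin{equation}\label{nu}
f(y+s\nu)\le f(y)-s\qquad\text{for $y$ near $x$ and small }s\ge0.
\end{equation}
\end{definition}

An exterior function is locally Lipschitz, so $f(y)>0$ implies $y\notin\oQ$. If $Q$ has an \emph{exterior ball} at $x$, that is, an open ball $U(z,r)\subset Q^c$ with $|x-z|=r$, then
\begin{equation}\label{ball}
f(y)=r^2-|y-z|^2
\end{equation}
is an exterior function. Convex open sets and $C^{1,1}$ domains have a defining function at every boundary point: write $Q$ locally as $\{y_d>\varphi(y_1,\dots,y_{d-1})\}$ and take $f=\varphi-y_d$.

\begin{definition}
For an exterior function $f$ at $x$, put $R_f(s):=\inf\{\rho(x,y):f(y)\ge s\}$. We say that $f$ \emph{passes the test} if
\begin{equation}\label{T}
\int_0^1\exp\Big(-K\,\frac{R_f(K\psi(t))^2}{t}\Big)\frac{dt}{t}=\infty
\qquad\text{for every }K\ge1 .
\end{equation}
\end{definition}

The function $R_f$ is nondecreasing. Shrinking the domain of $f$ changes $R_f$ only where it exceeds a positive constant, and so does not affect \eqref{T}. Our assumption on the process is the following.

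\begin{description}
\item[$(H_{\sigma,\psi})$] For each $P\in\cP$ there is a continuous adapted nondecreasing process $\kappa$ with this property. For $P$-a.e.\ $\omega$ with $\tau_Q<\infty$ there are $\lambda,h>0$, depending on $P$ and $\omega$, such that on $[\tau_Q,(\tau_Q+h)\wedge\tau_{\oQ}]$ the clock $\kappa$ is strictly increasing and
\begin{itemize}
\item[(a)] $\lambda\,a(Y_t)\,d\kappa_t\le d\langle M^P\rangle_t\le\lambda^{-1}a(Y_t)\,d\kappa_t$;
\item[(b)] $|A^P_t-A^P_{\tau_Q}|\le\lambda^{-1}\psi(\kappa_t-\kappa_{\tau_Q})$.
\end{itemize}
\end{description}

\begin{theorem}\label{main}
Let $Q\subset\R^d$ be open.
\begin{description}
\item[\rm(i)] Suppose that at every point of $\partial Q$ some exterior function passes the test. Then $(C)$ holds for every $\cP$ and every quasi-continuous $\cP$-semimartingale $Y$ satisfying $(H_{\sigma,\psi})$.
\item[\rm(ii)] Suppose that at some point of $\partial Q$ a defining function fails the test. Then there are a weakly compact $\cP$ and a quasi-continuous $\cP$-semimartingale $Y$ satisfying $(H_{\sigma,\psi})$ such that $c(\tau_Q<\tau_{\oQ})>0$ and, for every $t>0$, neither $\tau_Q\wedge t$ nor $\tau_{\oQ}\wedge t$ is quasi-continuous.
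\end{description}
In particular the test is necessary and sufficient whenever $Q$ has a defining function at every boundary point.
\end{theorem}

\begin{remark}\label{rem}\upshape
(i) Liu's condition $(H)$ implies $(H_{\sigma,\psi})$ with $\sigma=I$, $\psi(t)=t$ and $\kappa=\tr\langle M^P\rangle$. In this case \eqref{ball} has $R_f(s)\asymp s$ for small $s$ and passes the test. So (i) contains \cite[Theorem 3.3]{Liu}. As there, nothing is required after $\tau_{\oQ}$. In applications this time is unknown, and the inequalities are checked on a right neighbourhood of $\tau_Q$.

(ii) The proof of (i) is local and treats one $P$ at a time. Thus $\sigma$ need only be locally Lipschitz, and $\sigma$ and $\psi$ may depend on $P$.

(iii) Necessity has to refer to the class of processes. If $\cP$ is a singleton, every random variable is quasi-continuous by Lusin's theorem.
\end{remark}

We first record what the theorem gives for the sets considered in \cite{Liu}.

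\begin{corollary}\label{cor}
Property $(C)$ holds for all $Q$ with an exterior ball at every boundary point, all $\cP$ and all quasi-continuous $Y$ satisfying $(H_{\sigma,\psi})$, if and only if every function \eqref{ball} passes the test at every $x\in\partial U(z,r)$. For $\sigma=I$ this condition reads
\begin{equation}\label{kol}
\int_0^1e^{-K\psi(t)^2/t}\,\frac{dt}t=\infty\qquad\text{for every }K\ge1 .
\end{equation}
It holds if $\psi(t)=o(\sqrt{t\log\log(1/t)})$ and fails if $\psi(t)\asymp\sqrt{t\log\log(1/t)}$ as $t\downarrow0$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{main}(i). For necessity apply (ii) to the complement of the closed ball, for which \eqref{ball} is a defining function. If $\sigma=I$, then $R_f(s)\asymp s$, which gives \eqref{kol}. Finally, $\int_0^{1/2}(\log(1/t))^{-p}\,dt/t$ diverges exactly for $p\le1$.
\end{proof}

\subsection{Sufficiency of the test}

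By a \emph{model process from $x$} we mean a continuous process, on some filtered probability space, of the form
\begin{equation}\label{model}
X_t=x+\int_0^t\sigma(X_v)\,dZ_v+D_t .
\end{equation}
Here $Z$ is a continuous $\R^m$-valued martingale with $Z_0=0$, $D$ is continuous and adapted, and for some constant $\lambda\in(0,1]$
\[
d\langle Z\rangle_t=\beta_t\,dt,\qquad \lambda I\le\beta_t\le\lambda^{-1}I,\qquad|D_t|\le\lambda^{-1}\psi(t).
\]
We write $S_t:=\{X_v\in\oQ\text{ for all }v\le t\}$.

\begin{lemma}\label{reduce}
Assume $(H_{\sigma,\psi})$ and $c(\tau_Q<\tau_{\oQ})>0$. Then there are $x\in\partial Q$ and a model process from $x$, with $D$ of finite variation, such that $P(S_t)\to1$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_Q$, choose $P$ with $P(\tau<\tau_{\oQ})>0$, and drop the superscript $P$. Given $\lambda\in\{1,\frac12,\frac13,\dots\}$, let $\zeta$ be the supremum of those $t\in[\tau,(\tau+1)\wedge\tau_{\oQ}]$ for which, on $[\tau,t]$, $\kappa$ is strictly increasing and (a), (b) hold with this $\lambda$. Put $\zeta=\infty$ if $\tau=\infty$. Since $\{\zeta\ge t\}\in\cF_t$, this is a stopping time. For some $\lambda$ the event $\{\tau<\zeta\}\in\cF_\tau$ has positive probability. We condition on it. Then $Y_\tau\in\partial Q$ and $T:=\kappa_\zeta-\kappa_\tau>0$ a.s.

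The time change $\theta_v:=\inf\{t\ge\tau:\kappa_t-\kappa_\tau\ge v\}\wedge\zeta$ is finite and continuous. Hence $\tilde M_v:=M_{\theta_v}-M_\tau$ is a continuous local martingale for $(\cF_{\theta_v})$; see \cite[Chapter V, \S1]{RY}. For $v\le T$ put $X_v=Y_{\theta_v}$ and $D_v=A_{\theta_v}-A_\tau$. On $[0,T]$ we have $X\in\oQ$, $|D_v|\le\lambda^{-1}\psi(v)$ and
\[
\lambda a(X_v)\,dv\le d\langle\tilde M\rangle_v\le\lambda^{-1}a(X_v)\,dv .
\]
Adjoin an independent $m$-dimensional Brownian motion $W$. Let $\sigma^+$ be the Moore--Penrose inverse of $\sigma$, so that $\Pi=\sigma^+\sigma$ is an orthogonal projection. On $[0,T]$ define
\[
dZ=\sigma^+(X)\,d\tilde M+(I-\Pi(X))\,dW .
\]
Since $\sigma^+a(\sigma^+)^T=\Pi$, the bracket of $Z$ has the required bounds. Since $(I-\sigma\sigma^+)a=0$, we have $\sigma(X)dZ=d\tilde M$. After $T$ keep $D$ constant, put $dZ=dW$, and let $X$ solve $dX=\sigma(X)dW$.

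This gives \eqref{model} with the random initial point $Y_\tau$. Take the regular conditional law of $(X,Z,D)$ given $X_0=x$. For almost every $x$ it preserves the martingale property, which amounts to countably many identities. It also preserves the bracket and the stochastic integral, which are a.s.\ limits of Riemann sums along a subsequence, and the almost sure property that $X$ stays in $\oQ$ for a positive time. Any such $x\in\partial Q$ will do.
\end{proof}

By Lemma \ref{reduce} and Proposition \ref{known}(i), Theorem \ref{main}(i) follows from the next result.

\begin{proposition}\label{exit}
If an exterior function $f$ at $x$ passes the test, then every model process from $x$ satisfies $P(S_t)\le\frac12$ for all $t>0$.
\end{proposition}

Fix $f$ and $X$. After enlarging $\Lambda$, for every $y$ near $x$ there is $p_y$ with $|p_y|\le\Lambda$ and
\begin{equation}\label{sub}
f(z)\ge f(y)+p_y\cdot(z-y)-\Lambda|z-y|^2
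\end{equation}
on the domain of $f$. In this subsection $C,C_0,C_1,\dots$ depend only on $d,m,L,\Lambda,\lambda$.

For $s\le1$ we have $E|X_s-x|^2\le C(s+\psi(s)^2)$, and therefore
\[
E\Big|\int_0^s(\sigma(X_v)-\sigma(x))\,dZ_v\Big|^2\le Cs(s+\psi(s)^2)\le C\psi(s)^2 .
\]
By Chebyshev's inequality we can fix $C_0$ so that, for all $s\le1$, the event
\[
G_s:=\{|Z_s|\le C_0\sqrt s,\ \ |X_s-x-\sigma(x)Z_s|\le C_0\psi(s)\}
\]
has probability at least $\frac12$. The key estimate is the following.

\begin{lemma}\label{steer}
There are $K\ge1$ and $t_0>0$ with the following property. If $t\le t_0$, $2\le N\le t^{-1/2}$ and $R_f(K\psi(t))^2<Nt$, then, with $s=t/N$,
\[
P(X_t\notin\oQ\mid\cF_s)\ge e^{-KN}\qquad\text{on }G_s .
\]
\end{lemma}

\begin{proof}
Put $\delta=\sqrt s$ and $r=\sqrt{Nt}$. Then $r\delta=t$, $\delta\le\sqrt t\le r\le t^{1/4}$ and $s\le t/2$. By assumption there is a curve $\gamma$ on $[s,t]$, with control $u$, such that
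\[
\gamma_s=x,\qquad y:=\gamma_t\ \text{ satisfies }f(y)\ge K\psi(t),\qquad|u|\le\frac r{t-s}\le\frac2\delta .
\]
As $|y-x|\le Lr$, \eqref{sub} applies if $t_0$ is small. Choose a unit vector $n\in\R^m$ with $\sigma(y)^Tp_y=|\sigma(y)^Tp_y|\,n$. None of the constants below depends on $K$.

\textit{Step 1. A change of measure.} Let $w=C_1\delta n$, with $C_1$ to be chosen. For $v\in[s,t]$ set
\[
\xi_v:=Z_v-\int_s^vu_q\,dq,\qquad b_v:=u_v-\frac{\xi_v-w}{s},
\]
\[
\mathcal E:=\exp\Big(\int_s^t\beta_v^{-1}b_v\cdot dZ_v-\frac12\int_s^tb_v^T\beta_v^{-1}b_v\,dv\Big).
\]
The drift $b$ grows linearly in $Z$, and $\sup_{v\le t}|Z_v|$ has Gaussian tails. So Novikov's condition holds on sufficiently short intervals, and $E[\mathcal E\mid\cF_s]=1$. Under $\mathcal E\,dP$ the process $Z'_v=Z_v-\int_s^vb_q\,dq$ is a martingale with the same bracket as $Z$. We write $P'$ and $E'$ for this measure conditioned on $\cF_s$, and we work on $G_s$.

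Solving the linear equation $d\xi=-s^{-1}(\xi-w)dv+dZ'$ gives
\[
\xi_v=(1-e^{-(v-s)/s})\,w+e^{-(v-s)/s}Z_s+\int_s^ve^{-(v-q)/s}\,dZ'_q .
\]
The last term has second moment at most $m\delta^2/\lambda$. Also $|Z_s|\le C_0\delta$, and at $v=t$ the coefficient of $w$ is at least $1-e^{-1}$. So we can fix $C_1$ such that
\begin{equation}\label{xi}
P'(n\cdot\xi_t<0)\le\tfrac18,\qquad E'|\xi_v|^2\le C\delta^2,\qquad E'|b_v|^2\le C\delta^{-2}.
\end{equation}
Since $\log\mathcal E=\int_s^t\beta^{-1}b\cdot dZ'+\frac12\int_s^tb^T\beta^{-1}b\,dv$ and $t/\delta^2=N$, it follows that
\begin{equation}\label{cost}
E'|\log\mathcal E|\le CN .
\end{equation}

\textit{Step 2. The remainder.} Let $J_v:=X_v-\gamma_v-\sigma(\gamma_v)\xi_v$. Integration by parts gives
\[
J_v=J_s+D_v-D_s+\int_s^v(\sigma(X_q)-\sigma(\gamma_q))(b_q\,dq+dZ'_q)-\int_s^v\Big(\frac d{dq}\sigma(\gamma_q)\Big)\xi_q\,dq .
\]
Here
\[
|J_s|+|D_v-D_s|\le C\psi(t),\qquad|\sigma(X)-\sigma(\gamma)|\le C(|J|+|\xi|),\qquad\Big|\frac d{dq}\sigma(\gamma_q)\Big|\le\frac C\delta .
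\]
For $\Theta>0$ let $\zeta:=\inf\{v\in[s,t]:|J_v|\ge\Theta\psi(t)\}$. Stop the three integrals at $\zeta\wedge t$. By \eqref{xi}, their $L^1(P')$ norms are at most
\[
C(\Theta\psi(t)+\delta)\frac t\delta,\qquad C(\Theta\psi(t)+\delta)\sqrt t,\qquad Ct,
\]
respectively. Since $\sqrt t\le t/\delta=r$ and $t\le\psi(t)$, we obtain
\[
E'|J_{\zeta\wedge t}|\le C_2(1+\Theta r)\psi(t),
\]
with $C_2$ independent of $\Theta$. Take $\Theta=16C_2$, and $t_0$ so small that $\Theta r\le1$. Then $P'(\zeta\le t)\le\frac18$.

\textit{Step 3. Conclusion.} By Step 2, \eqref{xi}, \eqref{cost} and Markov's inequality, for a suitable $C_3$ the event
\[
F:=\{n\cdot\xi_t\ge0,\ \ |\xi_t|\le C_3\delta,\ \ |J_t|\le\Theta\psi(t),\ \ \log\mathcal E\le C_3N\}
\]
has $P'(F)\ge\frac12$. Let $t_0$ be so small that $\psi(t_0)\le1$ and that, on $F$, $X_t$ lies in the domain of $f$. On $F$ we have $X_t-y=\sigma(y)\xi_t+J_t$ and $p_y\cdot\sigma(y)\xi_t\ge0$. So \eqref{sub} yields
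\[
f(X_t)\ge K\psi(t)-\Lambda|J_t|-C(\delta^2+\psi(t)^2)\ge(K-C_4)\psi(t).
\]
Moreover $P(F\mid\cF_s)=E'[\mathcal E^{-1}I_F]\ge\frac12e^{-C_3N}$. Any $K>\max(C_4,C_3+1)$ has the stated property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exit}]
Take $K,t_0$ from Lemma \ref{steer}. As $S_t$ decreases in $t$, it is enough to bound $P(S_{t_*})$ for $t_*\le t_0$. Put
\[
N(t):=2+R_f(K\psi(t))^2/t .
\]
By \eqref{T} with $K+1$ and the monotonicity of $R_f$, we have $\int_0^1e^{-(K+1)N(t)}dt/t=\infty$. So there are $t_j\in(2^{-j-1},2^{-j}]$ such that $N_j:=N(t_j)$ satisfies
\[
\sum_je^{-(K+1)N_j}=\infty .
\]
The indices with $N_j>t_j^{-1/2}$ or $t_j>t_*$ contribute a finite amount, and we delete them. Put $s_j=t_j/N_j$.

We need the intervals $(s_j,t_j]$ to be disjoint. Given a finite set $\mathcal J$ of indices, run through it in increasing order of $N_j$, and keep an index if its interval is disjoint from those already kept. Call the resulting set $\mathcal I$. The interval of any $j\in\mathcal J$ meets that of some $i\in\mathcal I$ with $N_i\le N_j$. Then $1/N_j\le t_i/t_j\le N_j$, so $|i-j|\le1+\log_2N_j\le N_j$. Therefore $e^{-(K+1)N_j}\le e^{-KN_i}e^{-|i-j|}$, and
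\[
\sum_{j\in\mathcal J}e^{-(K+1)N_j}\le3\sum_{i\in\mathcal I}e^{-KN_i}.
\]
The right side can thus be made as large as we wish. By Lemma \ref{steer},
\[
P(S_{s_i})-P(S_{t_i})\ge e^{-KN_i}P(S_{s_i}\cap G_{s_i})\ge e^{-KN_i}\big(P(S_{t_*})-\tfrac12\big).
\]
By disjointness, the left sides sum to at most $1$ over $i\in\mathcal I$. Hence $P(S_{t_*})\le\frac12$.
\end{proof}

\subsection{Necessity of the test}

The following lemma is the counterpart of Lemma \ref{steer}.

\begin{lemma}\label{confine}
There is $C_*=C_*(d,m,L)$ with the following property. Let $W$ be an $m$-dimensional Brownian motion, $D$ a deterministic continuous function, and
\[
X_v=x+\int_0^v\sigma(X_q)\,dW_q+D_v .
\]
Let $t>0$, let $N\ge1$ be an integer with $Nt\le1$, and put $D^*=\sup_{v\le t}|D_v|$. Then, with probability at least $1-e^{-N}$, for every $v\le t$ there is a point $y$ with
\[
\rho(x,y)\le C_*\sqrt{Nt},\qquad|X_v-D_v-y|\le C_*(t+\sqrt{Nt}\,D^*).
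\]
\end{lemma}

\begin{proof}
Put $U=X-D$, $\Delta=t/N$ and $v_i=i\Delta$. For $0\le i<N$ define, with suprema over $v\in[v_i,v_{i+1}]$,
\begin{align*}
\eta_i&:=\Delta^{-1/2}\sup_v\big(|W_v-W_{v_i}|+|U_v-U_{v_i}|\big),\\
\chi_i&:=(\Delta+\sqrt\Delta D^*)^{-1}\sup_v\Big|\int_{v_i}^v(\sigma(X_q)-\sigma(U_{v_i}))\,dW_q\Big| .
\end{align*}
Let $z\ge1$. On $\{\eta_i\le z\}$ the bracket of the last integral has trace at most $L^2z^2(\Delta+\sqrt\Delta D^*)^2$. The exponential martingale inequality therefore gives
\[
P(\eta_i>z\mid\cF_{v_i})+P(\chi_i>z^2,\ \eta_i\le z\mid\cF_{v_i})\le Ce^{-z^2/C},
\]
where $C=C(d,m,L)$. So $E[\exp((\eta_i^2+\chi_i)/C')\mid\cF_{v_i}]\le e$ for some $C'=C'(d,m,L)$. By iteration and Markov's inequality, with probability at least $1-e^{-N}$,
\begin{equation}\label{good}
\sum_i(\eta_i^2+\chi_i)\le2C'N,\qquad\text{and hence}\qquad\sqrt\Delta\sum_i\eta_i\le\sqrt{2C'Nt}.
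\end{equation}

Assume \eqref{good} and fix $v\le t$. Put $w_i=W_{v_{i+1}\wedge v}-W_{v_i\wedge v}$. Let $y_0=x$, and let $y_{i+1}$ be the position at time $1$ of the curve from $y_i$ with constant control $w_i$. Then $\rho(x,y_N)\le\sum_i|w_i|\le\sqrt{2C'Nt}$, and $|y_{i+1}-y_i-\sigma(y_i)w_i|\le L^2|w_i|^2$. Thus $d_i:=|U_{v_i\wedge v}-y_i|$ satisfies $d_0=0$ and
\[
d_{i+1}\le(1+L\sqrt\Delta\,\eta_i)\,d_i+L^2\Delta\eta_i^2+(\Delta+\sqrt\Delta D^*)\chi_i .
\]
By \eqref{good} and $Nt\le1$, the product of the factors $1+L\sqrt\Delta\eta_i$ is bounded. Hence $d_N\le CN(\Delta+\sqrt\Delta D^*)=C(t+\sqrt{Nt}D^*)$, and we take $y=y_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $f$ be a defining function at $x$ for which the integral in \eqref{T} is finite for some $K$. Let $\Lambda$ be a Lipschitz constant of $f$ near $x$, and let $\nu$ be as in \eqref{nu}.

\textit{Step 1.} Put $t_j=2^{-j}$ and $n_j=2KR_f(K\psi(t_j))^2/t_j\in[0,\infty]$. On $[t_{j+1},t_j]$ the exponential in \eqref{T} is at least $e^{-n_j}$, so $\sum_je^{-n_j}<\infty$. Fix an integer $l\ge0$ with $2^l>2KC_*^2$, and for $j\ge l$ let $N_j=\lfloor n_{j-l}\wedge j\rfloor$. Then $\sum_je^{-N_j}<\infty$. For large $j$ we have $N_j\ge1$, $N_jt_j\le1$ and
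\begin{equation}\label{short}
C_*\sqrt{N_jt_j}<R_f(K\psi(t_{j-l})).
\end{equation}

\textit{Step 2.} Let $\Theta=4(2^{l+1}K+2\Lambda C_*)$. For $|\eps|\le\eps_0$ let $X^\eps$ solve
\[
X_v^\eps=x+\int_0^v\sigma(X^\eps_q)\,dW_q+\phi_v\nu,\qquad\phi_v:=\eps+\Theta\psi(v).
\]
Take $\eps\ge0$ and $v\in[t_{j+1},t_j]$. Note that $t_j\le2\psi(v)$ and $\phi_{t_j}\le2\phi_v$. On the event of Lemma \ref{confine} for $(t_j,N_j)$, the corresponding point $y$ satisfies
\[
f(y)<K\psi(t_{j-l})\le2^{l+1}K\psi(v)
\]
by \eqref{short}. Together with \eqref{nu} this gives
\begin{align*}
f(X_v^\eps)&\le f(y+\phi_v\nu)+\Lambda C_*\big(t_j+2|\nu|\sqrt{jt_j}\,\phi_v\big)\\
&\le2^{l+1}K\psi(v)-\phi_v+2\Lambda C_*\psi(v)+\tfrac14\phi_v\le-\tfrac12\phi_v<0 .
\end{align*}
This holds for $j\ge j_0$, where $j_0$ is so large and $\eps_0$ so small that all the points involved are close to $x$ and $2\Lambda C_*|\nu|\sqrt{jt_j}\le\frac14$. Enlarge $j_0$ so that $\sum_{j\ge j_0}e^{-N_j}\le\frac12$. Then
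\begin{equation}\label{stay}
P(X_v^\eps\in Q\text{ for all }0<v\le t_{j_0})\ge\tfrac12,\qquad0\le\eps\le\eps_0 .
\end{equation}

\textit{Step 3.} Let $k=d$, let $Y$ be the canonical process, let $P_\eps$ be the law of $X^\eps$, and put $\cP=\{P_\eps:|\eps|\le\eps_0\}$. By Gronwall's inequality $\eps\mapsto P_\eps$ is weakly continuous, so $\cP$ is weakly compact. The process $Y$ is jointly continuous. Since $\psi$ is subadditive, it satisfies $(H_{\sigma,\psi})$ with $\kappa_t=t$.

Under $P_0$ we have $\tau_Q=0$ a.s., whereas $\tau_{\oQ}\ge t_{j_0}$ with probability at least $\frac12$ by \eqref{stay}. For $\eps>0$ the initial point is in $Q$, so $P_\eps(\tau_Q\ge t_{j_0})\ge\frac12$. For $\eps<0$ it is outside $\oQ$, so $\tau_{\oQ}=0$ a.s. Hence both $E_{P_\eps}[\tau_Q\wedge t]$ and $E_{P_\eps}[\tau_{\oQ}\wedge t]$ are discontinuous at $\eps=0$. Proposition \ref{known}(ii) completes the proof.
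\end{proof}

\section{One-sided bounds and Lie brackets}

In this section $\psi(t)=t$. If $I$ is replaced by $a(Y)$ in \eqref{H}, only the lower bound in $(H_{\sigma,\psi})$(a) survives, and $Y$ may carry further noise in arbitrary directions. The following condition covers this case, with $\kappa=\tr\langle M^P\rangle$.

\begin{description}
\item[$(H_\sigma^-)$] The same as $(H_{\sigma,\psi})$, with (a) and (b) replaced by
\[
d\langle M^P\rangle_t\ge\lambda\,a(Y_t)\,d\kappa_t,\qquad\tr[d\langle M^P\rangle_t]+|dA^P_t|\le\lambda^{-1}d\kappa_t .
\]
\end{description}

The process constructed for Theorem \ref{main}(ii) also satisfies $(H_\sigma^-)$. If $\sigma$ vanishes nowhere, it does so with the clock $\tr\langle M^P\rangle$.

\subsection{Quasi-continuity under a one-sided bound}

\begin{theorem}\label{onesided}
Suppose that at every point of $\partial Q$ there is an exterior function $f$ of class $C^2$ with
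\begin{equation}\label{liminf}
\liminf_{s\downarrow0}R_f(s)^2/s<\infty .
\end{equation}
Then $(C)$ holds for every $\cP$ and every quasi-continuous $\cP$-semimartingale satisfying $(H_\sigma^-)$.
\end{theorem}

\begin{proof}
Suppose that $c(\tau_Q<\tau_{\oQ})>0$. Apply the stopping, time change, continuation and conditioning of Lemma \ref{reduce}, without constructing $Z$. We obtain $x\in\partial Q$, $\lambda>0$ and a process $X=x+M+\int_0^\cdot b_v\,dv$ with
\[
d\langle M\rangle_v=\alpha_v\,dv,\qquad\alpha_v\ge\lambda a(X_v),\qquad\tr\alpha_v+|b_v|\le\lambda^{-1},
\]
such that $P(S_t)\to1$ as $t\downarrow0$.

After multiplication by a nonnegative cutoff, we may assume that $f\in C_c^2(\R^d)$ and $f\le0$ on $\oQ$. The function $g=\sigma^T\nabla f$ is Lipschitz, and $\frac d{dv}f(\gamma_v)=g(\gamma_v)\cdot u_v$ along a curve with control $u$. Let $\ell=1$ if $g(x)\ne0$, and $\ell=2$ otherwise. There are $c_0,C>0$ and, for arbitrarily small $r$, curves from $x$ with $|u|\le r$ such that
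\[
f(\gamma_1)\ge c_0r^\ell,\qquad\sup_{v\le1}|f(\gamma_v)|\le Cr^\ell .
\]
For $\ell=1$ take a constant control in the direction $g(x)$. For $\ell=2$ use \eqref{liminf} and $|g(\gamma_v)|\le Cr$.

Fix $\eta\in(0,1)$, put $T=\eta^2r^2$, and run the curve on $[0,T]$, so that now $|u|\le r/T$. Because $\alpha\ge\lambda\sigma\sigma^T(X)$, the vector $\vartheta=\alpha^+\sigma(X)u$ satisfies $\alpha\vartheta=\sigma(X)u$ and $\vartheta^T\alpha\vartheta\le|u|^2/\lambda$. So the stochastic exponential $\mathcal E$ of $\int\vartheta\cdot dM$ at time $T$ has
\[
E\mathcal E=1,\qquad E\mathcal E^2\le e^{1/(\lambda\eta^2)} .
\]
Under $dP'=\mathcal E\,dP$ the drift of $X$ is $b+\sigma(X)u$. Gronwall's inequality gives $E'|X_v-\gamma_v|\le C\eta r$ for $v\le T$, with $C$ independent of $\eta$ and of $r\le1$.

Let $\zeta=\inf\{v:f(X_v)>0\}\wedge T$ and $q=P'(\zeta<T)$. By It\^o's formula,
\begin{align*}
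0\ge E'f(X_\zeta)&\ge E'\int_0^\zeta g(X_v)\cdot u_v\,dv-CT\ge E'f(\gamma_\zeta)-C\eta r^2\\
&\ge\big((1-q)c_0-Cq-C\eta\big)r^\ell .
\end{align*}
For a small fixed $\eta$ this gives $q\ge q_0>0$, independently of $r$. By the Cauchy--Schwarz inequality,
\[
1-P(S_T)\ge P(\zeta<T)\ge q_0^2e^{-1/(\lambda\eta^2)} .
\]
As $T$ can be arbitrarily small, this is a contradiction. So $\tau_Q=\tau_{\oQ}$ q.s., and Proposition \ref{known}(i) applies.
\end{proof}

\subsection{Smooth coefficients}

Assume now that $\sigma$ is locally of class $C^{1,\alpha}$ for some $\alpha\in(0,1]$. We regard its columns $V_1,\dots,V_m$ as vector fields. The test then reduces to linear algebra.

\begin{proposition}\label{jet}
For an exterior function $f$ at $x$ of class $C^{2,\alpha}$, each of \eqref{T} and \eqref{liminf} is equivalent to the following condition:
\begin{equation}\label{second}
\begin{gathered}
\text{either }V_if(x)\ne0\text{ for some }i,\text{ or the matrix }H=(V_iV_jf(x))_{i,j}\\
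\text{is not symmetric, or it is symmetric with a positive eigenvalue.}
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
If some $V_if(x)\ne0$, then $R_f(s)\le Cs$ for small $s$, and both conditions hold. Assume that all $V_if(x)$ vanish. For a curve from $x$ with $|u|\le r$ put $h_v=\int_0^vu_q\,dq$. Then $V_jf(\gamma_v)=\sum_iH_{ij}h^i_v+O(r^{1+\alpha})$, and so
\[
f(\gamma_1)=\frac12h_1^THh_1+\frac12\sum_{i<j}(H_{ij}-H_{ji})\int_0^1(h^idh^j-h^jdh^i)+O(r^{2+\alpha}).
\]
If $H_{ij}\ne H_{ji}$, let $h$ be a suitably oriented circle in the $(i,j)$-plane. If $H$ is symmetric with a positive eigenvalue, let $h$ be a segment along an eigenvector. In either case $f(\gamma_1)\ge r^2/C$ for all small $r$. Thus $R_f(s)^2\le Cs$ for small $s$, and both conditions hold. In the remaining case $f(y)\le C\rho(x,y)^{2+\alpha}$ when $\rho(x,y)$ is small. Then $R_f(s)^2/s\ge s^{-\alpha/(2+\alpha)}/C$ for small $s$, and both conditions fail.
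\end{proof}

By Theorems \ref{main} and \ref{onesided}, for a $C^{2,\alpha}$ domain the validity of \eqref{second} at all boundary points is therefore the exact criterion under either $(H_{\sigma,\psi})$ or $(H_\sigma^-)$. For the whole class of sets in \cite{Liu} we obtain the following.

\begin{theorem}\label{bracket}
The following are equivalent.
\begin{description}
\item[\rm(i)] At every $x\in\R^d$ the vectors $V_i(x)$ and $[V_i,V_j](x)$, $1\le i,j\le m$, span $\R^d$.
\item[\rm(ii)] $(C)$ holds for every open $Q$ satisfying the exterior ball condition, every $\cP$, and every quasi-continuous $\cP$-semimartingale satisfying $(H_\sigma^-)$.
\item[\rm(iii)] The same holds with $(H_{\sigma,\psi})$, $\psi(t)=t$, in place of $(H_\sigma^-)$.
\end{description}
\end{theorem}

\begin{proof}
Assume (i), and let $f$ be given by \eqref{ball}. Then $\nabla f(x)\ne0$, $V_if(x)=\nabla f(x)\cdot V_i(x)$ and $H_{ij}-H_{ji}=\nabla f(x)\cdot[V_i,V_j](x)$. So \eqref{second} holds, and Theorems \ref{onesided} and \ref{main}(i) give (ii) and (iii).

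Suppose that (i) fails at $x$. Let $n\ne0$ be orthogonal to all the vectors in (i), and put
\[
f(y)=n\cdot(y-x)-\Theta|y-x|^2,\qquad Q=\{f<0\},
\]
with $\Theta>0$. Then $Q$ is the complement of a closed ball, $f$ is a defining function at $x$, and all $V_if(x)$ vanish. Moreover
\[
H=H^0-2\Theta\,\sigma(x)^T\sigma(x),\qquad H^0_{ij}=n\cdot DV_j(x)V_i(x).
\]
The matrix $H^0$ is symmetric by the choice of $n$. If $\sigma(x)\xi=0$, then $\sum_i\xi_iH^0_{ij}=0$ for all $j$. So $H^0$ vanishes on the kernel of $\sigma(x)^T\sigma(x)$, and $H\le0$ for large $\Theta$. By Proposition \ref{jet}, $f$ then fails the test. Theorem \ref{main}(ii) shows that (ii) and (iii) are false.
\end{proof}

For merely Lipschitz $\sigma$ we have an exact criterion only under $(H_{\sigma,\psi})$. We do not claim that \eqref{liminf} is necessary under $(H_\sigma^-)$.

\section{Examples and counterexamples}

We keep $\psi(t)=t$, and begin with two applications.

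\begin{example}\upshape
Let $B$ be an $m$-dimensional $G$-Brownian motion with $d\langle B\rangle_t\ge\underline\sigma^2I\,dt$ for some $\underline\sigma>0$. Let $Y$ solve
\[
dY_t=b(Y_t)\,dt+\sum_{i,j}h_{ij}(Y_t)\,d\langle B^i,B^j\rangle_t+\sigma(Y_t)\,dB_t
\]
with Lipschitz coefficients. Then $Y$ has a quasi-continuous version \cite[Section 4.2]{Liu} and satisfies $(H_{\sigma,\psi})$ with $\kappa_t=t$. So Theorem \ref{main}(i) and Remark \ref{rem}(ii) apply, whatever the rank of $\sigma$.

For instance, take $m=2$ and let $Y=(B^1,B^2,\int_0^\cdot B^1dB^2-B^2dB^1)$. Here $V_1=\partial_1-y_2\partial_3$, $V_2=\partial_2+y_1\partial_3$ and $[V_1,V_2]=2\partial_3$. Hence $\tau_Q\wedge t$ is quasi-continuous for every $Q\subset\R^3$ with the exterior ball condition. The matrix $d\langle Y\rangle_t/dt$ always has rank two, so \eqref{H} holds on no interval of positive length.
\end{example}

\begin{example}\upshape
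The test also decides cases which brackets do not see. Let $d=m=2$, $Q=\{y_2<0\}$, $f=y_2$ and $\sigma=\diag(1,g(y_1))$. Here $g$ is bounded, Lipschitz, nonzero away from $0$, and near $0$
\[
g(z)=z\,(\log\log(1/|z|))^{-p},\qquad p>0.
\]
Thus $g$ is $C^1$ near $0$ and $[V_1,V_2](0)=0$. All boundary points other than the origin pass the test, since $\sigma$ is invertible there. The supremum of $f$ on $\{\rho(0,\cdot)\le r\}$ lies between $\frac r2g(\frac r2)$ and $rg(r)$ for small $r$. So at the origin $R_f(s)^2/s\asymp(\log\log(1/s))^p$. Consequently $(C)$ holds for all quasi-continuous $Y$ satisfying $(H_{\sigma,\psi})$ if and only if $p<1$.
\end{example}

The next example shows that the exterior ball in Theorem \ref{bracket} cannot be replaced by an exterior cone, nor by a $C^{1,\alpha}$ boundary with $\alpha<1$.

\begin{example}\upshape
Let $d=m=4$ and $\sigma=\diag(1,1,1,\sin y_1)$, which satisfies Theorem \ref{bracket}(i). Write $y'=(y_1,y_2,y_3)$ and let $Q=\{y_4<|y'|^q\}$ with $1\le q<2$. The solution of $dX=\sigma(X)dW$ from $(0,0,0,-\eps)$ is
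\[
X^\eps_t=\Big(W'_t,\ -\eps+\int_0^t\sin W_v^1\,dW_v^4\Big).
\]
Choose $\eta>0$ with $q(\frac12+\eta)<1-\eta$. Almost surely, for all small $t>0$, we have $|W'_t|\ge t^{1/2+\eta}$ by the Dvoretzky--Erd\H os theorem \cite{DE}, and the stochastic integral is at most $t^{1-\eta}$ by the law of the iterated logarithm. So all $X^\eps$, $\eps\ge0$, lie in $Q$ on a common random interval $(0,T)$. As in Step 3 of the proof of Theorem \ref{main}(ii), $\tau_Q\wedge t$ is not quasi-continuous under the laws of $X^\eps$, $0\le\eps\le1$.

Note that $f=y_4-|y'|^q$ satisfies \eqref{T} at the origin, because $\rho(0,(0,0,0,s))\le C\sqrt s$. So the semiconvexity of exterior functions is needed in Theorem \ref{main}(i).
\end{example}

Finally, one may hope that the test is necessary for each individual set with the exterior ball condition. This is false at a cusp, where \eqref{nu} is not available.

\begin{example}\upshape
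Let $d=m=2$, $\sigma=\diag(1,y_1^2\wedge1)$ and $Q=\{|y_2|<y_1^6\}$. This set satisfies the exterior ball condition. Any exterior function at the origin is nonpositive on the $y_1$-axis, so $f(y)\le C|y_2|\le C\rho(0,y)^3$ near $0$, and $f$ fails the test. We claim that nevertheless $(C)$ holds for every quasi-continuous $Y$ satisfying $(H_{\sigma,\psi})$.

All other boundary points pass the test, since $\sigma$ is invertible there. By Lemma \ref{reduce} and Proposition \ref{exit}, it remains to exclude a model process from $0$, with $D$ of finite variation, which stays in $F=\oQ\cap\{|y_1|\le1\}$ up to a stopping time $0<T\le1$.

Let $g_\eps=y_2^2/(y_1^6+\eps)$. On $F$ the functions $g_\eps$, $\nabla g_\eps$, $\partial_{11}g_\eps$ and $y_1^2\partial_{12}g_\eps$ are bounded uniformly in $\eps>0$, while $\partial_{22}g_\eps=2/(y_1^6+\eps)$. By It\^o's formula,
\[
\int_0^T\frac{(X_v^1)^4}{(X_v^1)^6+\eps}\,dv
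\]
is bounded in probability as $\eps\downarrow0$. The occupation times formula gives $X^1_v\ne0$ for almost all $v$. Hence $\int_0^T(X_v^1)^{-2}dv<\infty$ a.s. By the Cauchy--Schwarz inequality,
\[
t^{-2}\int_0^t(X_v^1)^2\,dv\ge\Big(\int_0^t(X_v^1)^{-2}\,dv\Big)^{-1}\longrightarrow\infty\qquad\text{a.s.\ as }t\downarrow0 .
\]
The left side has bounded expectation, which contradicts Fatou's lemma.
\end{example}

\end{document}
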